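\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}

\begin{document}

\title{Energy Stable Generalized-$\alpha$ and BDF2 Schemes\\ on Arbitrary Time Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the generalized-$\alpha$ methods, BDF2, and all other strictly dissipative A-stable two-step methods of second order to arbitrary time meshes.
The new schemes need one implicit solve per step and reduce to the given method on uniform meshes.
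Without any condition on the step ratios, they are contractive for nonlinear monotone problems, they are second order accurate, and they damp high frequencies at a rate that does not deteriorate with the irregularity of the mesh.
A partitioned version does the same for the HHT, WBZ and Chung--Hulbert methods of linear structural dynamics.
The analysis rests on a sum-of-squares identity whose weight follows the step size at a bounded speed.
\end{abstract}

{\bf AMS: } 65L06, 65L20, 65M12, 74S20

\section{Introduction}
BDF2 and the generalized-$\alpha$ methods are standard implicit integrators in fluid mechanics, structural dynamics and phase-field simulation.
They are second order accurate and unconditionally stable, they require a single solve per step, and they damp frequencies that the time step does not resolve.
These properties are established for constant steps, while in practice the steps are chosen adaptively.

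We consider the evolution equation
\begin{equation}\label{eq:ode}
y'=f(t,y),\qquad y(0)=y_0,
\end{equation}
in a real Hilbert space $\cH$.
The map $f(t,\cdot)$ is defined on a Banach space $V\subset\cH$ with $\|\cdot\|\le\|\cdot\|_V$. We assume that $\lambda I-f(t,\cdot):V\to\cH$ is onto for every $\lambda>0$, and that
\begin{equation}\label{eq:diss}
\ip{f(t,y)-f(t,z)}{y-z}\le0,\qquad y,z\in V.
\end{equation}
The second order two-step one-leg methods $\rho(E)z_n=hf(\sigma(E)t,\sigma(E)z_n)$, with $E$ the shift, form the family
\begin{equation}\label{eq:family}
\rho(\zeta)=(\zeta-1)(\alpha\zeta+1-\alpha),\qquad
\sigma(\zeta)=\tfrac12(\zeta+1)(\alpha\zeta+1-\alpha)+c(\zeta-1)^2 .
\end{equation}
The choice $c=0$ reduces to the midpoint rule.
Otherwise, the method is A-stable, with the second root of $\rho$ inside the unit circle, exactly when
\begin{equation}\label{eq:range}
\alpha>\tfrac12,\qquad c>0;
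\end{equation}
see Section \ref{sect2} or \cite{JM}. We call these methods strictly dissipative.
They include BDF2 and the generalized-$\alpha$ method of Jansen, Whiting and Hulbert (JWH) \cite{JWH}.
For constant steps they are all contractive under \eqref{eq:diss}, by Dahlquist's equivalence of A-stability and G-stability \cite{Dahlquist}.

Much less is known for variable steps.
The stability results for the usual variable-step BDF2 formula in \cite{Grigorieff,Becker,Emmrich,LiaoZhang} assume a bound on the step ratios.
In 1983, Dahlquist, Liniger and Nevanlinna (DLN) \cite{DLN} found one-leg methods that are contractive and of second order on every mesh.
These have since been analyzed for the Navier--Stokes equations \cite{LPQT} and rewritten as a filtered backward Euler step \cite{LPT}; in \cite{Pei} they are described as the only known schemes with both properties.
However, they cover only the curve $c=\alpha(1-\alpha)$ in the region \eqref{eq:range}.
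This curve misses BDF2, and no method on it annihilates infinite frequencies.
Algebraically stable Runge--Kutta methods \cite{BB} are also contractive on every mesh, but the only one of order two with one stage is the midpoint rule, which has no damping.

For second order equations, the HHT \cite{HHT}, WBZ \cite{WBZ} and Chung--Hulbert \cite{CH} methods were analyzed with constant steps in \cite{EBB,AB}.
Their order drops when the step size varies irregularly, and it can be restored by correcting the auxiliary acceleration \cite{BA}.
We know of no version of them that has been proved unconditionally stable on all meshes.

This leaves the following question: can one choose any of these methods and keep its stability, order, cost and damping on an arbitrary mesh?
In this article we show that one can.
Our schemes carry a value $x_n$, a slope $s_n$ and a scalar memory length $\ell_n$, and they evaluate $F_n=f(T_n,Y_n)$ at a single stage.
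Everything follows from two properties of the linear relations between these quantities.
The first is
\begin{equation}
2\sum_{k=0}^{n-1}h_k\ip{F_k}{Y_k}\ge\|x_n\|^2+\ell_n^2\ip{cs_n}{s_n}-\|x_0\|^2 ,
\end{equation}
and the second is a lower bound for the increments of $\ip{x_n}{\ell_ns_n}$.
On a nonuniform mesh the schemes are general linear methods and differ from the usual variable-step formulas.
As for DLN, the numerical dissipation vanishes on linear functions of time. Unlike the DLN norm, ours changes with the mesh, and this is what frees the parameters.

In Section \ref{sect2} we construct the approximation and prove the two properties.
Section \ref{sect3} contains the stability, damping and error theorems, and the application to structural dynamics.
Section \ref{sect4} lists the coefficients for the standard methods, and Section \ref{sect5} concludes.

\section{Analysis of the variable-step approximation}\label{sect2}
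Let $0=t_0<t_1<\cdots$ be any mesh and $h_n=t_{n+1}-t_n$.
For a sequence $w_n$ we write $\Delta w_n=w_{n+1}-w_n$ and $w_{n+\lambda}=w_n+\lambda\Delta w_n$.

\subsection{Reformulation of two-step methods}
With $\xi=2(\zeta-1)/(\zeta+1)$, the polynomials \eqref{eq:family} satisfy
\[
\frac{\sigma(\zeta)}{\rho(\zeta)}=\frac1\xi+\frac{c\,\xi}{1+(\alpha-\frac12)\xi}.
\]
The second root $q=1-1/\alpha$ of $\rho$ has $|q|<1$ exactly when $\alpha>\frac12$.
In that case $\sigma/\rho$ has nonnegative real part for $\operatorname{Re}\xi>0$ exactly when $c\ge0$. This gives \eqref{eq:range}.

For constant steps, put $x_n=z_{n+\alpha}$ and $s_n=\Delta z_n/h$, where $z_n$ is attached to the time $t_n-\alpha h$.
This change of variables is invertible, and it turns the one-leg method into
\begin{equation}\label{eq:uniform}
\Delta x_n=hF_n,\qquad s_{n+\alpha}=F_n,\qquad Y_n=x_{n+1/2}+ch\,\Delta s_n,\qquad F_n=f(t_{n+1/2},Y_n).
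\end{equation}

For second order equations we shall need different parameters in different components.
We therefore allow $\cH$ and $V$ to be products of finitely many \emph{blocks}, with the Euclidean product norms, and we allow $(\alpha,c)$ to take a different value in \eqref{eq:range} on each block.
Then $c$, $q$ and the coefficients derived from them act blockwise, and inequalities between them are meant blockwise.
For \eqref{eq:ode} itself one block is enough. We set
\[
\nu=\frac1{1+2\max c},\qquad \kappa=1-\max|q| .
\]
Throughout, $C$ and the constants in $O(\cdot)$ depend only on the values of $(\alpha,c)$.

The memory length is defined by
\begin{equation}\label{eq:ell}
\ell_0=0,\qquad \ell_{n+1}=\text{the point of }[\ell_n-\nu h_n,\ \ell_n+\nu h_n]\text{ nearest to }h_n ,
\end{equation}
and the coefficients of step $n$ are
\begin{equation}\label{eq:coef}
q_n=\begin{cases}q\,\ell_n^2/\ell_{n+1}^2,&h_n\ge\ell_n,\\ 1-(1-q)h_n/\ell_n,&h_n<\ell_n,\end{cases}
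\qquad
\delta_n=\frac{\ell_{n+1}^2-\ell_n^2}{2h_n},\qquad
b_n=\frac{\ell_n^2-q_n\ell_{n+1}^2}{h_n}.
\end{equation}
They depend continuously on $h_0,\dots,h_n$ and not on later steps.
We replace the first three relations in \eqref{eq:uniform} by
\begin{equation}\label{eq:lin}
\begin{aligned}
x_{n+1}&=x_n+h_nF_n,\\
s_{n+1}&=q_ns_n+(1-q_n)F_n,\\
Y_n&=x_{n+1/2}+c\,\delta_nF_n+c\,b_n(F_n-s_n).
\end{aligned}
\end{equation}
The stage time is $T_n=t_{n+1/2}+c\delta_n$ if there is one block, and $T_n=t_{n+1/2}$ if there are several.
Since $q_0=b_0=0$, the value of $s_0$ plays no role.

If $\ell_n=h_n=h$, then $\ell_{n+1}=h$, $q_n=q$, $\delta_n=0$ and $b_n=h/\alpha$, so that \eqref{eq:lin} agrees with \eqref{eq:uniform}.
On a stretch of equal steps $h$ starting at index $j$, this happens after $\lceil|\ell_j-h|/(\nu h)\rceil$ steps.

To state the properties of the coefficients, let
\[
H_n=\max(h_n,\ell_n),\qquad \theta_n=h_n/H_n,\qquad d_n=\ell_n^2-q_n^2\ell_{n+1}^2,\qquad J_n=[t_n-\ell_n,\,t_{n+1}].
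\]

\begin{lemma}[Properties of the coefficients]\label{lem:coef}
On every mesh the following hold:
\begin{itemize}
\item[(1)] $0<\ell_{n+1}\le H_n$, \ $\ell_n+\ell_{n+1}\ge\nu H_n$, \ $|\delta_n|\le\nu H_n$, and $T_n\in J_n\subset[0,\infty)$;
\item[(2)] $|q_n|\le1-\kappa\theta_n$, \ $|q_n|\ell_{n+1}^2\le(1-\kappa\theta_n)\ell_n^2$, and $0<1-q_n\le2\theta_n$;
\item[(3)] $d_n\ge\kappa\theta_n\ell_n^2$, \ $0\le b_n\le4\ell_n^2/H_n$, \ $\delta_n+b_n\ge0$, and $|\ell_n-q_n\ell_{n+1}|\le3\theta_n\ell_n$;
\item[(4)] for $n\ge1$,
\[
\ell_n\le\max_{j<n}\{h_j-\nu(t_n-t_{j+1})\},\qquad \sum_{k<n}h_kH_k^2\le\frac5\nu\sum_{k<n}h_k^3 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:ell}, $\ell_{n+1}$ lies between $\ell_n$ and $h_n$, and $|\Delta\ell_n|\le\nu h_n$. In particular $\ell_n\le\nu t_n$.
If $h_n\ge\ell_n$, then $\ell_{n+1}\ge\nu h_n=\nu H_n$. If $h_n<\ell_n$, then $\ell_n=H_n$ and $\ell_{n+1}\ge h_n$.
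Next, $\delta_n=\ell_{n+1/2}\Delta\ell_n/h_n$ gives $|\delta_n|\le\nu H_n$.
As $c\nu<\frac12$, we have $0\le c\delta_n\le h_n/2$ in the first case and $-\ell_n/2\le c\delta_n\le0$ in the second. Hence $T_n\in J_n$.

(2) If $h_n\ge\ell_n$, then $\theta_n=1$, $|q_n|\le|q|$ and $|q_n|\ell_{n+1}^2=|q|\ell_n^2$.
If $h_n<\ell_n$, then $q_n=(1-\theta_n)+\theta_nq$ and $\ell_{n+1}\le\ell_n$. The claims follow in both cases.

(3) The bounds $d_n\ge\kappa\theta_n\ell_n^2$ and $b_n\ge0$ follow from (2).
Also by (2), $|q_n|\ell_{n+1}^2\le\min(\ell_n^2,\ell_{n+1}^2)$, so
\[
h_n(\delta_n+b_n)=\tfrac12(\ell_n^2+\ell_{n+1}^2)-q_n\ell_{n+1}^2\ge0 .
\]
If $h_n\ge\ell_n$, then $b_n=(1-q)\ell_n^2/H_n$ and $|q_n|\ell_{n+1}\le\ell_n$, which gives the two upper bounds.
If $h_n<\ell_n$, then $h_n=\theta_n\ell_n$ and
\begin{align*}
h_nb_n&=(\ell_n^2-\ell_{n+1}^2)+(1-q_n)\ell_{n+1}^2\le4h_n\ell_n,\\
0\le\ell_n-q_n\ell_{n+1}&=(\ell_n-\ell_{n+1})+(1-q_n)\ell_{n+1}\le3\theta_n\ell_n .
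\end{align*}

(4) The first bound follows by induction from $\ell_{k+1}\le\max(h_k,\ell_k-\nu h_k)$.
For the second, we sum the inequality
\[
\nu h_kH_k^2\le\ell_k^3-\ell_{k+1}^3+5h_k^3 .
\]
It holds if $h_k<\ell_k-\nu h_k$, because then $H_k=\ell_k$ and $\ell_{k+1}=\ell_k-\nu h_k$.
It holds otherwise, because then $H_k\le2h_k$ and $\ell_{k+1}\le h_k$.
\end{proof}

By (4), a step $h_j$ has no effect on the bound for $\ell_n$ after a time $h_j/\nu$. In this sense $H_n$ is a local step size.

\subsection{Positive definiteness}
In this subsection $(x_n,s_n,F_n,Y_n)$ are arbitrary sequences satisfying \eqref{eq:lin}. We write
\begin{equation}\label{eq:energy}
g_n=F_n-s_n,\qquad e_n=\|x_n\|^2+\ell_n^2\ip{cs_n}{s_n}.
\end{equation}
Note that $e_0=\|x_0\|^2$, and that
\begin{equation}\label{eq:sg}
s_n=F_n-g_n,\qquad s_{n+1}=F_n-q_ng_n .
\end{equation}

\begin{lemma}\label{lem:id}
For every $n$,
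\begin{equation}\label{eq:id}
2h_n\ip{F_n}{Y_n}=e_{n+1}-e_n+\ip{c\,d_ng_n}{g_n}\ge e_{n+1}-e_n+(\min c)\,\kappa\,\theta_n\ell_n^2\|g_n\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to treat one block.
We have $2h_n\ip{F_n}{x_{n+1/2}}=\|x_{n+1}\|^2-\|x_n\|^2$. By \eqref{eq:sg} and \eqref{eq:coef},
\begin{align*}
\ell_{n+1}^2\|s_{n+1}\|^2-\ell_n^2\|s_n\|^2
&=(\ell_{n+1}^2-\ell_n^2)\|F_n\|^2+2(\ell_n^2-q_n\ell_{n+1}^2)\ip{F_n}{g_n}-d_n\|g_n\|^2\\
&=2h_n\ip{F_n}{\delta_nF_n+b_ng_n}-d_n\|g_n\|^2 .
\end{align*}
Multiplying by $c$ and adding gives the identity. The inequality is Lemma \ref{lem:coef}(3).
\end{proof}

The dissipation in \eqref{eq:id} controls only $g_n$.
To control the whole state we add a cross term to the energy, as is customary in hypocoercivity \cite{Villani}.

\begin{lemma}\label{lem:cross}
Let $P_n=\ip{x_n}{\ell_ns_n}$, $X_n=H_n\|F_n\|$ and $N_n=\|Y_n\|+\ell_n\|g_n\|$. Then
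\begin{equation}\label{eq:cross}
e_n\le C(X_n^2+N_n^2),\qquad P_{n+1}-P_n\ge\theta_n\left(\frac\nu8X_n^2-CN_n^2\right).
\end{equation}
\end{lemma}
\begin{proof}
The last line of \eqref{eq:lin} reads
\begin{equation}\label{eq:xn}
x_n=-\left(\tfrac12h_n+c\delta_n\right)F_n+(Y_n-cb_ng_n).
\end{equation}
By Lemma \ref{lem:coef}, the two terms have norms $O(X_n)$ and $O(N_n)$.
Together with $\ell_n\|s_n\|\le X_n+N_n$, this proves the first inequality.

For the second, \eqref{eq:sg} gives
\[
P_{n+1}-P_n=h_n\ip{F_n}{\ell_{n+1}F_n-q_n\ell_{n+1}g_n}+\ip{x_n}{\Delta\ell_nF_n+(\ell_n-q_n\ell_{n+1})g_n}.
\]
We insert \eqref{eq:xn}. The terms quadratic in $F_n$ have the coefficient
\[
h_n\ell_{n+1}-\left(\tfrac12h_n+c\delta_n\right)\Delta\ell_n
=h_n\ell_{n+1/2}\left(1-c\,\frac{(\Delta\ell_n)^2}{h_n^2}\right)\ge\frac\nu4\,\theta_nH_n^2,
\]
since $c\nu^2<\frac12$ and $\ell_{n+1/2}\ge\nu H_n/2$.
For the other terms we use
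\[
|q_n|\ell_{n+1}\le\ell_n,\qquad|\Delta\ell_n|\le h_n=\theta_nH_n,\qquad|\ell_n-q_n\ell_{n+1}|\le3\theta_n\ell_n .
\]
Their sum is therefore at most $C\theta_n(X_nN_n+N_n^2)$ in absolute value, and Young's inequality completes the proof.
\end{proof}

\section{Energy stable schemes}\label{sect3}

\subsection{Scheme for dissipative equations}
The scheme for \eqref{eq:ode} consists of \eqref{eq:lin} together with
\begin{equation}\label{eq:scheme}
F_n=f(T_n,Y_n),\qquad x_0=y_0 .
\end{equation}
Eliminating $x_{n+1}$, we find that $Y_n$ solves
\begin{equation}\label{eq:BE}
Y_n-k_nf(T_n,Y_n)=x_n-cb_ns_n,\qquad k_n=\tfrac12h_n+c(\delta_n+b_n)\ge\tfrac12h_n .
\end{equation}
So a step is one backward Euler solve between two linear combinations, as in the implementation \cite{LPT} of the DLN method.
No starting procedure is needed.

\begin{theorem}[Contractivity]\label{thm:stab}
On every mesh the scheme \eqref{eq:lin}, \eqref{eq:scheme} has a unique solution.
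The energy \eqref{eq:energy} of the difference of two solutions is nonincreasing. In particular, the solutions with initial values $y_0$ and $\tilde y_0$ satisfy
\begin{equation}
\|x_n-\tilde x_n\|\le\|y_0-\tilde y_0\|,\qquad n\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $\lambda$ be the largest value of $k_n^{-1}$ over the blocks. Equation \eqref{eq:BE} is equivalent to
\[
Y_n=(\lambda I-f(T_n,\cdot))^{-1}\left[(\lambda-k_n^{-1})Y_n+k_n^{-1}(x_n-cb_ns_n)\right].
\]
By \eqref{eq:diss} the resolvent has Lipschitz constant $1/\lambda$. The right-hand side is thus a strict contraction of $\cH$, and it has a unique fixed point.

The difference of two solutions satisfies \eqref{eq:lin}, and for it the left-hand side of \eqref{eq:id} is nonpositive by \eqref{eq:diss}.
Hence $\|x_n-\tilde x_n\|^2\le e_n\le e_0=\|y_0-\tilde y_0\|^2$.
\end{proof}

We next show that the damping of unresolved components survives on every mesh.
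For a linear problem, the theorem is meant to be applied on an invariant subspace of high frequencies that respects the blocks.

\begin{theorem}[High-frequency damping]\label{thm:damp}
There are constants $\Lambda,\kappa_0>0$, depending only on $(\alpha,c)$, with the following property.
Suppose that $\ip{f(t,y)}{y}\le0$ and $\|f(t,y)\|\ge\omega\|y\|$ for all $t$ and $y$.
If $\omega H_k\ge\Lambda$ for $j\le k<n$, then
\begin{equation}\label{eq:damp}
e_n\le3e_j\exp\Big(-\kappa_0\sum_{k=j}^{n-1}\theta_k\Big)\le3e_j\exp\left(-\kappa_0\,\frac{t_n-t_j}{\max_{k<n}h_k}\right).
\end{equation}
\end{theorem}
\begin{proof}
For $j\le k<n$ we have $\|Y_k\|\le X_k/\Lambda$, so $N_k^2\le2X_k^2/\Lambda^2+2\ell_k^2\|g_k\|^2$.
For $\Lambda$ large enough, Lemma \ref{lem:cross} gives
\[
e_k\le C\left(X_k^2+\ell_k^2\|g_k\|^2\right),\qquad
\Delta P_k\ge\theta_k\left(\frac\nu{16}X_k^2-C\ell_k^2\|g_k\|^2\right).
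\]
Let $W_k=e_k-\varepsilon P_k$ with $0<\varepsilon\le\sqrt{\min c}$. Then $\frac12e_k\le W_k\le\frac32e_k$.
Since $\ip{F_k}{Y_k}\le0$, Lemma \ref{lem:id} yields
\[
\Delta W_k\le-\theta_k\left[\big((\min c)\kappa-C\varepsilon\big)\ell_k^2\|g_k\|^2+\frac{\varepsilon\nu}{16}X_k^2\right].
\]
Fix $\varepsilon$ so small that the first coefficient is positive. Then $\Delta W_k\le-\kappa_0\theta_kW_k$ for some $\kappa_0>0$, which gives the first bound.
The second follows from $H_k\le\max_{i\le k}h_i$.
\end{proof}

On an irregular mesh the truncation error of the scheme is only of first order.
Its leading part telescopes, however, so that the global error is of second order.
We prove this by comparison with a corrected exact solution, in the spirit of supraconvergence \cite{Kreiss}.

\begin{theorem}[Second order error estimate]\label{thm:err}
Let $y\in C^3([0,T];V)$ solve \eqref{eq:ode}, and let the mesh lie in $[0,T]$, with $h=\max h_k\le1$. Assume that one of the following holds:
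\begin{itemize}
\item[(a)] there is one block, and $G=c\,y''$;
\item[(b)] there are several blocks, $f(t,z)=Az+p(t)$ with $A$ linear, and $G=A(c\,y')\in C^1([0,T];V)$.
\end{itemize}
Suppose that for some $L\ge0$ and $0<R\le\infty$,
\begin{equation}\label{eq:lip}
\|f(t,y(t)+w)-f(t,y(t))\|\le L\|w\|_V\qquad\text{whenever }\|w\|_V\le R .
\end{equation}
Put $S_k=\max_{J_k}\left(\|y''\|_V+\|y'''\|_V+\|G\|_V+\|G'\|_V\right)$.
There is a constant $C$, depending only on $(\alpha,c)$, such that if $Ch^2\max_kS_k\le R$, then
\begin{equation}\label{eq:err}
\|x_n-y(t_n)\|\le\tfrac12\ell_n^2\|G(t_n)\|+C(1+L)\Big(\sum_{k<n}h_kH_k^2S_k+\max_{k<n}H_k^3S_k\Big).
\end{equation}
In particular, the error is $O(h^2)$ on every mesh, with a constant independent of the mesh.
\end{theorem}
\begin{proof}
Write $\Sigma$ and $\Gamma$ for the sum and the maximum in \eqref{eq:err}, and $\bar t=t_{k+1/2}$.

\emph{Step 1: the comparison sequence.}
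Define
\[
\hat x_k=y(t_k)+\tfrac12\ell_k^2G(t_k),\qquad\hat F_k=\Delta\hat x_k/h_k,\qquad\hat s_0=y'(0),
\]
and let $\hat s_{k+1}$ and $\hat Y_k$ be given by \eqref{eq:lin}. Note that $\hat x_0=y_0$.
The discrete product rule and Taylor's formula give, in the norm of $V$,
\begin{equation}\label{eq:Fhat}
\hat F_k=y'(\bar t)+\delta_kG(\bar t)+O(H_k^2S_k),\qquad \hat x_{k+1/2}=y(\bar t)+O(H_k^2S_k).
\end{equation}
As $H_k\le1$, both $\hat F_k-y'(\bar t)$ and $\hat F_k-y'(t_k)$ are $O(H_kS_k)$.

\emph{Step 2: the slopes.}
The error $\zeta_k=\hat s_k-y'(t_k)$ satisfies $\zeta_0=0$ and
\[
\zeta_{k+1}=q_k\zeta_k+(1-q_k)\big(\hat F_k-y'(t_k)\big)-\big(y'(t_{k+1})-y'(t_k)\big).
\]
Let $Z_k=\ell_k^2\|\zeta_k\|_V$. By Lemma \ref{lem:coef}(1) and (2),
\[
\|\zeta_{k+1}\|_V\le(1-\kappa\theta_k)\|\zeta_k\|_V+C\theta_kH_kS_k,\qquad
Z_{k+1}\le(1-\kappa\theta_k)Z_k+C\theta_kH_k^3S_k .
\]
Induction gives the first two of the following bounds, and summation gives the third:
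\begin{equation}\label{eq:Z}
\|\zeta_k\|_V\le Ch\max_jS_j,\qquad\max_{k<n}Z_k\le C\Gamma,\qquad\sum_{k<n}\theta_kZ_k\le C\Sigma .
\end{equation}

\emph{Step 3: the residual.}
Let $w_k=\hat Y_k-y(\bar t)-c\delta_ky'(\bar t)$.
From \eqref{eq:lin}, \eqref{eq:Fhat} and $b_k\le4\ell_k^2/H_k$ we obtain
\[
\|w_k\|_V\le CB_k,\qquad B_k:=H_k^2S_k+Z_k/H_k .
\]
By \eqref{eq:Z}, $B_k\le Ch^2\max_jS_j$.
In case (a), Taylor's formula on $J_k$ gives
\[
\|\hat Y_k-y(T_k)\|_V\le CB_k,\qquad y'(T_k)=y'(\bar t)+\delta_kG(\bar t)+O(H_k^2S_k),
\]
and \eqref{eq:lip} applies because of the condition on $h$.
In case (b),
\[
f(T_k,\hat Y_k)=y'(\bar t)+\delta_kG(\bar t)+Aw_k,\qquad\|Aw_k\|\le L\|w_k\|_V .
\]
In both cases, \eqref{eq:Fhat} shows that $r_k=\hat F_k-f(T_k,\hat Y_k)$ satisfies $\|r_k\|\le C(1+L)B_k$. Hence, by \eqref{eq:Z},
\begin{equation}\label{eq:res}
\sum_{k<n}h_k\|r_k\|\le C(1+L)\Sigma,\qquad\max_{k<n}H_k\|r_k\|\le C(1+L)\Gamma .
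\end{equation}

\emph{Step 4: the energy estimate.}
Let a tilde denote the numerical solution minus the comparison sequence. These differences satisfy \eqref{eq:lin}, and their energy $\tilde e_k$ vanishes for $k=0$.
By \eqref{eq:diss}, $\langle\tilde F_k,\tilde Y_k\rangle\le\|r_k\|\,\|\tilde Y_k\|$. Moreover,
\[
H_k\|\tilde F_k\|\le\|\Delta\tilde x_k\|+\ell_k\|\tilde s_k\|+\ell_k\|\tilde g_k\|,
\]
so the last line of \eqref{eq:lin} gives $\|\tilde Y_k\|\le C\big(\tilde e_k^{1/2}+\tilde e_{k+1}^{1/2}+\ell_k\|\tilde g_k\|\big)$.
We insert this in \eqref{eq:id} and absorb the term with $\tilde g_k$ by Young's inequality. Since $h_k^2/\theta_k=h_kH_k$, the result is
\[
\tilde e_{k+1}-\tilde e_k\le Ch_k\|r_k\|\big(\tilde e_k^{1/2}+\tilde e_{k+1}^{1/2}\big)+Ch_kH_k\|r_k\|^2 .
\]
After summation, $\mathcal E=\max_{k\le n}\tilde e_k^{1/2}$ satisfies
\[
\mathcal E^2\le C\Big(\mathcal E+\max_{k<n}H_k\|r_k\|\Big)\sum_{k<n}h_k\|r_k\| .
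\]
By \eqref{eq:res}, $\mathcal E\le C(1+L)(\Sigma+\Gamma)$. This proves \eqref{eq:err}.
\end{proof}

\begin{remark}
The constant $L$ measures $f$ as a map from $V$ to $\cH$. For a differential operator with domain $V$, it therefore does not reflect the stiffness.
The estimate is also local: by Lemma \ref{lem:coef}(4), it depends on the mesh in essentially the same way as the bound $\sum h_k^3S_k$ of a one-step method.
\end{remark}

\subsection{Scheme for structural dynamics}
We now consider
\begin{equation}\label{eq:struct}
\bM u''+\bD u'+\bK u=p(t),
\end{equation}
where the matrices $\bM$ and $\bK$ are symmetric positive definite and $\bD+\bD^{\rm T}$ is positive semidefinite.
For constant steps, the generalized-$\alpha$ method is
\begin{equation}\label{eq:galpha}
\begin{aligned}
&\bM a_{n+\alpha_m}+\bD v_{n+\alpha_f}+\bK u_{n+\alpha_f}=p(t_{n+\alpha_f}),\\
&\Delta v_n=ha_{n+\gamma},\qquad\Delta u_n=hv_n+h^2\left(\tfrac12a_n+\beta\Delta a_n\right),\qquad\gamma=\tfrac12+\alpha_m-\alpha_f .
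\end{aligned}
\end{equation}
We assume that
\[
\varphi:=\alpha_f-\tfrac12>0,\qquad\psi:=\alpha_m-\alpha_f>0,\qquad\eta:=\beta-\tfrac12\gamma>0 .
\]
This covers all HHT, WBZ and Chung--Hulbert methods whose spectral radius at infinity $\rho_\infty$ is less than one.

Write $x=(x^u,x^v)$ and $\|x\|^2=x^u\cdot\bK x^u+x^v\cdot\bM x^v$, which is twice the mechanical energy.
Then \eqref{eq:struct} has the form \eqref{eq:ode}, \eqref{eq:diss} with
\[
f(t,x)=\left(x^v,\ \bM^{-1}(p(t)-\bD x^v-\bK x^u)\right).
\]
We apply \eqref{eq:lin}, \eqref{eq:scheme} with two blocks and the parameters
\begin{equation}\label{eq:blocks}
(\alpha,c)=(\gamma,\eta)\ \text{ for }x^u,\qquad(\alpha,c)=(\alpha_m,\varphi\psi)\ \text{ for }x^v .
\end{equation}
Equation \eqref{eq:BE} reduces to one linear system with the matrix $\bM+k_n^v\bD+k_n^uk_n^v\bK$.
The next result, proved in Appendix \ref{append}, identifies this scheme as a variable-step form of \eqref{eq:galpha}.

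\begin{proposition}[Reduction to generalized-$\alpha$]\label{prop:equiv}
Let $p=0$, and consider a range of indices with $h_n=\ell_n=h$.
The vector $\chi_n=s_n^u-x_n^v+\psi hs_n^v$ satisfies $\chi_{n+1}=(1-1/\gamma)\chi_n$.
The solutions with $\chi_n=0$ are in one-to-one correspondence with the solutions of \eqref{eq:galpha} through
\begin{equation}\label{eq:change}
x_n^u=u_n-\eta h^2a_n,\quad s_n^u=v_n-\psi ha_n,\quad x_n^v=v_n+\varphi hj_n,\quad s_n^v=a_n+\frac\varphi\psi j_n,
\end{equation}
where $j_n=a_n+\bM^{-1}(\bD v_n+\bK u_n)$. For these solutions, $Y_n=(u_{n+1/2},v_{n+1/2})$.
\end{proposition}

Thus on a uniform mesh the scheme is \eqref{eq:galpha} in other variables, together with one additional mode that decays by the fixed factor $|1-1/\gamma|<1$.

\begin{corollary}[Energy boundedness and convergence]\label{cor}
On every mesh the scheme with the parameters \eqref{eq:blocks} has the following properties.
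\begin{itemize}
\item[(1)] If $p=0$, the mechanical energy of $x_n$ never exceeds its initial value.
\item[(2)] If $h\le1$, the error estimate \eqref{eq:err} holds for smooth solutions with $L=\sqrt2$, $R=\infty$ and
\[
\|x\|_V^2=\|x\|^2+\bK x^u\cdot\bM^{-1}\bK x^u+x^v\cdot\bK x^v+\bD x^v\cdot\bM^{-1}\bD x^v .
\]
\item[(3)] If $p=0$ and $\bD=0$, the component of the solution in the modes of frequency at least $\omega$ satisfies \eqref{eq:damp}, provided that $\omega H_k\ge\Lambda$ for $j\le k<n$.
\end{itemize}
\end{corollary}
\begin{proof}
For (1), compare with the zero solution in Theorem \ref{thm:stab}.
For (2), the linear part $A$ of $f$ satisfies $\|Ax\|^2\le2\|x\|_V^2$, so Theorem \ref{thm:err}(b) applies.
For (3), the span of these modes, taken in both blocks, is invariant under the scheme, and $\|Ax\|\ge\omega\|x\|$ on it. Theorem \ref{thm:damp} applies on this subspace.
\end{proof}

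\begin{remark}
By (1), the values $x_n$ do not show the initial overshoot in energy that is known for the variables $(u_n,v_n)$ of \eqref{eq:galpha} with large steps \cite{EBB}.
\end{remark}

\section{Examples}\label{sect4}
The JWH method is $v_{n+\alpha_m}=f(t_{n+\alpha_f},u_{n+\alpha_f})$, $\Delta u_n=hv_{n+\gamma}$, with $\gamma$, $\varphi$, $\psi$ as above.
Substituting $x_n=u_n+\varphi hv_n$ and $s_n=v_n$, and shifting the mesh by $\varphi h$, turns it into \eqref{eq:uniform} with $(\alpha,c)=(\alpha_m,\varphi\psi)$.
Table \ref{tab} collects the parameters of the standard methods.

\begin{table}[htb]
\centering
\renewcommand\arraystretch{1.3}
\caption{Values of $(\alpha,c)$, with $\lambda=(1-\rho_\infty)/(1+\rho_\infty)$. In the last three rows, the displacement block has $(\alpha,c)=(\frac12+\psi,\frac14\psi^2)$ and the listed pair is that of the velocity block.}\label{tab}
\begin{tabular}{llll}
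\toprule
Method & $\alpha$ & $c$ & Range\\
\midrule
BDF2 & $\frac32$ & $\frac14$ & \\
JWH & $\frac12+\lambda$ & $\frac14\lambda^2$ & $0\le\rho_\infty<1$\\
HHT & $1$ & $\psi(\frac12-\psi)$ & $0<\psi\le\frac13$\\
WBZ & $1+\psi$ & $\frac12\psi$ & $0<\psi\le1$\\
Chung--Hulbert & $\frac12+\frac32\psi$ & $\frac12\psi^2$ & $\psi=\lambda$, $0\le\rho_\infty<1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}{\em
For BDF2 we have $q=\frac13$ and $\nu=\frac23$.
On a uniform mesh, $\ell_1=\frac23h$ and $\ell_2=h$, so the scheme is BDF2 from the third step on.
If $\ell_n=h_{n-1}$ and the ratio $r=h_n/h_{n-1}$ lies in $[\frac35,3]$, then $\ell_{n+1}=h_n$ and
\[
q_n=\frac1{3r^2}\quad(r\ge1),\qquad q_n=1-\frac{2r}3\quad(r<1).
\]
For other ratios the limiter in \eqref{eq:ell} becomes active, and all the theorems still apply.}
\end{example}

\begin{example}{\em
Let $f(t,y)=t$ and $y_0=0$, with one block.
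Then $\Delta x_n=h_nT_n=\frac12\Delta(t_n^2+c\ell_n^2)$, so $x_n-y(t_n)=\frac12c\ell_n^2$ on every mesh.
The first term in \eqref{eq:err} is therefore attained, and the changes of step size leave no accumulated error.}
\end{example}

\section{Conclusion}\label{sect5}
Every method in the range \eqref{eq:range} has a variable-step form with one solve per step that is contractive, second order accurate and damping on all meshes.
The same holds for the dissipative generalized-$\alpha$ methods of linear structural dynamics, at the price of storing four vectors instead of three.

Our error estimate requires a smooth solution, and in the case of several blocks we have proved it only for linear problems.
We have not treated nonlinear elastic forces, which in general violate \eqref{eq:diss}, nor A-stable methods with more than two steps.

\appendix
\section{Proof of Proposition \ref{prop:equiv}}\label{append}
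For the indices in question the scheme is \eqref{eq:uniform} in each block, with
\[
F_n^u=Y_n^v,\qquad F_n^v=-\bM^{-1}(\bD Y_n^v+\bK Y_n^u).
\]
Note that $\gamma=\frac12+\psi$ and $\alpha_m=\gamma+\varphi$. Hence
\[
s^u_{n+\gamma}=x^v_{n+1/2}+\varphi\psi h\Delta s_n^v,\qquad
x^v_{n+\gamma}=x^v_{n+1/2}+\psi hF_n^v,\qquad
s^v_{n+\gamma}=F_n^v-\varphi\Delta s_n^v .
\]
These give $\chi_{n+\gamma}=0$, which is the first claim.

Now let $(u_n,v_n,a_n)$ solve \eqref{eq:galpha} with $p=0$. These equations are equivalent to
\begin{equation}\label{eq:three}
j_{n+1/2}+\varphi\Delta j_n+\psi\Delta a_n=0,\qquad
\Delta v_n=h(a_{n+1/2}+\psi\Delta a_n),\qquad
\Delta u_n=hv_{n+1/2}+\eta h^2\Delta a_n .
\end{equation}
Define $x_n$ and $s_n$ by \eqref{eq:change}. In the displacement block, \eqref{eq:three} gives
\begin{align*}
\Delta x_n^u/h&=v_{n+1/2},\\
s^u_{n+\gamma}&=v_{n+1/2}+\psi(\Delta v_n-ha_{n+\gamma})=v_{n+1/2},\\
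x^u_{n+1/2}+\eta h\Delta s_n^u&=u_{n+1/2}+\eta h\left(\Delta v_n-ha_{n+1/2}-\psi h\Delta a_n\right)=u_{n+1/2}.
\end{align*}
In the velocity block we use $j_{n+\alpha_m}=\psi(\Delta j_n-\Delta a_n)$, which follows from \eqref{eq:three}, and obtain
\begin{align*}
\Delta x_n^v/h&=a_{n+1/2}+\psi\Delta a_n+\varphi\Delta j_n=a_{n+1/2}-j_{n+1/2}=-\bM^{-1}(\bD v_{n+1/2}+\bK u_{n+1/2}),\\
s^v_{n+\alpha_m}&=a_{n+1/2}+(\varphi+\psi)\Delta a_n+\varphi(\Delta j_n-\Delta a_n)=\Delta x_n^v/h,\\
x^v_{n+1/2}+\varphi\psi h\Delta s_n^v&=v_{n+1/2}+\varphi h\left(j_{n+1/2}+\psi\Delta a_n+\varphi\Delta j_n\right)=v_{n+1/2}.
\end{align*}
Thus $(x_n,s_n)$ solves the scheme with $Y_n=(u_{n+1/2},v_{n+1/2})$, and \eqref{eq:change} shows that $\chi_n=0$.

Finally, the linear map \eqref{eq:change} is injective. Indeed, if its value is zero, then $u_n=\eta h^2a_n$, $v_n=\psi ha_n$ and
\[
\left((1+\psi/\varphi)\bM+\psi h\bD+\eta h^2\bK\right)a_n=0,
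\]
so $a_n=0$. By counting dimensions, the map is onto the subspace $\chi=0$.
Both schemes are uniquely solvable, so the correspondence between their solutions is one-to-one. \qed

\end{document}
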